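\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,dsfont}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Sl}{Sl}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\C}{\mathbb C}
\newcommand{\CC}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\RR}{\mathcal R}
\newcommand{\bt}{\boxtimes}
\newcommand{\un}{\mathds 1}

\begin{document}

\title[Duality for Yetter--Drinfeld algebras: the locally compact case]{Categorical duality for Yetter--Drinfeld algebras over locally compact quantum groups}
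\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the duality between braided-commutative Yetter--Drinfeld algebras and unitary tensor functors from compact to locally compact quantum groups $G$. The finite dimensional representations are replaced by a tensor category without unit built from the regular representation. For von Neumann algebras the duality holds for every $G$. For C$^*$-algebras, unital or not, it holds for every regular $G$. In the same generality we describe arbitrary Yetter--Drinfeld algebras by bimodule functors and arbitrary actions by module functors. The C$^*$-versions of these two descriptions hold exactly when $G$ is regular, and the C$^*$-version of the duality for tensor functors fails for a quantum $ax+b$ group.
\end{abstract}

\maketitle

\section*{Introduction}

The symmetries of an operator algebra can often be encoded by an action of a tensor category. For a compact quantum group $G$ three theorems make this precise. De Commer and Yamashita~\cite{DY} and Neshveyev~\cite{Ne} identified unital $G$-C$^*$-algebras with pointed module categories over the category of finite dimensional representations of $G$. Neshveyev and Yamashita~\cite{NY} then proved that the braided-commutative Yetter--Drinfeld algebras correspond to the generating unitary tensor functors out of this category; an algebraic precursor is due to Brugui\`eres and Natale~\cite{BN}. Finally, Hataishi and Yamashita~\cite{HY} described all unital Yetter--Drinfeld C$^*$-algebras by centrally pointed bimodule categories, see also~\cite{FTW}. The proofs depend on the Peter--Weyl decomposition and on conjugate objects, and neither is available for noncompact $G$. In the locally compact case the closest work we know of is that of De Ro~\cite{DR}. He determined the module functors between the categories attached to two given $G$-von Neumann algebras and computed the Drinfeld center of $\Rep G$.

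We determine which categories and functors come from algebras, and so extend all three theorems to locally compact quantum groups (Theorem~\ref{tmain}). For von Neumann algebras there is no assumption on $G$. For C$^*$-algebras, which need not be unital, we assume that $G$ is regular; this covers all locally compact groups, their duals, and all compact and discrete quantum groups. The source of our functors is the category $\RR$ of Hilbert modules over the reduced group algebra of $G$. It has a tensor product, but in general no unit object, and we replace the unit axiom by a nondegeneracy condition. For compact $G$ the two conditions are equivalent, and the theorems quoted above are recovered as the unital case.

We also examine the two obvious ways to strengthen this statement. One may want to use the category $\Rep G$ of all unitary representations in place of $\RR$. For von Neumann algebras this is possible under a descent condition, which is automatic if and only if $G$ is compact (Theorem~\ref{tfull}). One may also want to drop regularity in the C$^*$-algebraic case. This is impossible (Theorem~\ref{tnonreg}).

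The reconstruction of the action of $G$ is a categorical form of Landstad duality~\cite{La}, in the version for quantum groups due to Vaes~\cite{Va2}, see also~\cite{RW}. We use Vaes's idea of obtaining the algebra as a space of slices, together with the argument of Baaj, Skandalis and Vaes~\cite{BSV} that regularity makes weakly continuous actions continuous. As in~\cite{DR}, the passage between categories and coactions is provided by Fell absorption.

\section{Preliminaries}

In this section we fix our conventions on quantum groups and their actions, and we construct the tensor category $\RR$.

We work in two settings at once. In the \emph{C$^*$-setting} an algebra is a C$^*$-algebra, $\otimes$ is the minimal tensor product, $[\,\cdot\,]$ is the norm closed linear span, $\M(B)$ is the multiplier algebra and $\K(H_0)$ is the algebra of compact operators on a Hilbert space $H_0$. A morphism from $B$ to $B'$ is a nondegenerate $*$-homomorphism $B\to\M(B')$. In the \emph{W$^*$-setting} an algebra is a von Neumann algebra, tensor products and spans of operators are $\sigma$-weakly closed, $\M(B)=B$, $\K(H_0)=B(H_0)$, and morphisms are normal and unital. Statements in which no setting is named are meant in both.

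Vectors in $H_0$ are viewed as operators $\C\to H_0$. We write $\LL(H_0\otimes B,H_1\otimes B)$ for the space of adjointable $B$-module maps. A \emph{slice} of such a map $T$ is an element $(\eta^*\otimes1)T(\xi\otimes1)\in\M(B)$, and $\Sl\mathcal Z$ denotes the closed span of the slices of the elements of a set $\mathcal Z$.

\subsection{Locally compact quantum groups}

The following facts can be found in~\cite{KV1,KV2}. Let $G$ be a locally compact quantum group, $H=L^2(G)$, $M=L^\infty(G)$ and $\hat M=L^\infty(\hat G)$. We write $\K=\K(H)$, and $\Sigma$ denotes the flip on $H\otimes H$. In the C$^*$-setting $A$ and $\hat A$ are the reduced algebras $C_0(G)$ and $C_0(\hat G)$. In the W$^*$-setting $A=M$ and $\hat A=\hat M$. We have $[\Delta(A)(1\otimes A)]=[\Delta(A)(A\otimes1)]=A\otimes A$, and the same for $\hat A$.

The modular conjugations satisfy $\hat JA\hat J=A$ and $J\hat AJ=\hat A$. A scalar multiple $u$ of $\hat JJ$ is a self-adjoint unitary, and $uMu=M'$, $u\hat Mu=\hat M'$. Let $W\in\M(A\otimes\hat A)$ be the left multiplicative unitary, and put
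$$
L=W_{21},\qquad V=(u\otimes1)L(u\otimes1),\qquad \hat V=(u\otimes1)W^*(u\otimes1).
$$
Then $V$ and $\hat V$ are the right multiplicative unitaries of $G$ and $\hat G$, and
\begin{equation}\label{ecop}
\Delta(x)=W^*(1\otimes x)W=V(x\otimes1)V^*,\qquad \hat\Delta(y)=L(1\otimes y)L^*=\hat V(y\otimes1)\hat V^*.
\end{equation}
We also have $(\iota\otimes\Delta)(L)=L_{12}L_{13}$, $(\hat\Delta\otimes\iota)(L)=L_{23}L_{13}$ and $(J\otimes\hat J)V(J\otimes\hat J)=V^*$.

The span of $\hat MM$ is $\sigma$-weakly dense in $B(H)$~\cite{VD}, and $\hat M\cap M'=\hat M'\cap M=\C1$. Therefore the equality
\begin{equation}\label{ereg}
[\hat AA]=\K
\end{equation}
always holds in the W$^*$-setting. In the C$^*$-setting it holds if and only if $G$ is \emph{regular}~\cite{BS,BSV}. It will enter the proof of the duality only through the next lemma, whose argument is taken from~\cite{BSV}.

\begin{lemma}\label{lslice}
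Assume \eqref{ereg}. Let $\theta\colon N\to\M(\K\otimes N)$ be a morphism of algebras, and let $\mathcal Z\subset\M(\K\otimes N)$ be a set such that $(\iota\otimes\theta)(z)=V_{12}z_{13}V_{12}^*$ for all $z\in\mathcal Z$. Then $B=\Sl\mathcal Z$ satisfies $[\theta(B)(A\otimes1)]=[A\otimes B]$. The same is true with $\hat V,\hat A$ in place of $V,A$.
\end{lemma}

\begin{proof}
We have $H^*=[H^*A]=[H^*\hat A]$. Since $(a\otimes1)V^*=V^*\Delta(a)$ for $a\in A$, and $\hat A\otimes1$ commutes with $V$, we get
$$
[(H^*\otimes1)V^*(1\otimes A)]=[(H^*\otimes1)V^*(A\otimes A)]=[(H^*\otimes1)V^*(\hat AA\otimes A)]=[H^*\otimes A].
$$
The last step uses \eqref{ereg} and $V\in\M(\K\otimes A)$. Conjugating by $J\otimes\hat J$ gives $[(H^*\otimes1)V(1\otimes A)]=[H^*\otimes A]$. As $[V^*(H\otimes A)]=[H\otimes A]$, it follows that
\begin{align*}
[\theta(B)(A\otimes1)]&=[(H^*\otimes1\otimes1)V_{12}\mathcal Z_{13}V_{12}^*(H\otimes A\otimes1)]\\
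&=[(H^*\otimes1\otimes1)V_{12}(1\otimes A\otimes1)\mathcal Z_{13}(H\otimes1\otimes1)]=[A\otimes B].
\end{align*}
Condition \eqref{ereg} is symmetric in $G$ and $\hat G$, which gives the last claim.
\end{proof}

\subsection{Actions and Yetter--Drinfeld algebras}

A \emph{$G$-algebra} is an algebra $B$ with an injective morphism $\alpha\colon B\to\M(A\otimes B)$ such that
$$
(\iota\otimes\alpha)\alpha=(\Delta\otimes\iota)\alpha\qquad\text{and}\qquad[\alpha(B)(A\otimes1)]=A\otimes B.
$$
The reduced crossed product $G\ltimes B=[(\hat A\otimes1)\alpha(B)]$ is then an algebra, and $\Sl(G\ltimes B)=\Sl\alpha(B)=B$. In the W$^*$-setting the density condition follows from the other assumptions~\cite{KS}, and by \cite[Theorem~2.7]{Va1} we have
\begin{equation}\label{eimage}
\alpha(B)=\{z\in M\otimes B\mid(\iota\otimes\alpha)(z)=(\Delta\otimes\iota)(z)\}.
\end{equation}

A \emph{Yetter--Drinfeld algebra}~\cite{NV} is a $G$-algebra $(B,\alpha)$ with a $\hat G$-algebra structure $\beta\colon B\to\M(\hat A\otimes B)$ such that
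\begin{equation}\label{eYD}
(\iota\otimes\alpha)\beta(b)=L_{12}\big((\iota\otimes\beta)\alpha(b)\big)_{213}L_{12}^*\qquad(b\in B).
\end{equation}
It is \emph{braided-commutative} if $\alpha(B)$ commutes with $(u\otimes1)\beta(B)(u\otimes1)$, cf.~\cite[Section~2.5]{ET}. Morphisms of such algebras are required to intertwine the actions.

\begin{example}\label{exM}
In the W$^*$-setting take $B=M$, $\alpha=\Delta$ and $\beta(x)=L(1\otimes x)L^*$. The two coproduct formulas for $L$ show that $\beta$ is an action satisfying \eqref{eYD}. This algebra is braided-commutative, because $V(M\otimes1)V^*$ commutes with $V(1\otimes M)V^*$.
\end{example}

\subsection{The regular tensor category}

In the C$^*$-setting, by a \emph{category} $\CC$ we mean the multiplier category of a possibly nonunital C$^*$-category $\CC_c$, whose morphisms are called \emph{compact}, see~\cite{AV}. In the W$^*$-setting $\CC=\CC_c$ is a W$^*$-category. A \emph{functor} is a $*$-functor $\F\colon\CC\to\CC'$ such that each map $\CC_c(X,X)\to\M(\CC'_c(\F X,\F X))$ is a morphism of algebras.

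Let $\Rep G$ consist of all unitary representations, that is, of the unitaries $U\in\M(\K(H_U)\otimes A)$ with $(\iota\otimes\Delta)(U)=U_{12}U_{13}$. The tensor product is $U\bt U'=U_{13}U'_{23}$, and we treat it as strictly associative. Both $V$ and $L$ are representations, $u$ intertwines them, and $\End_G(V)=\hat M$. By \eqref{ecop} we have the Fell absorption unitaries
$$
\ell_U=U^*\in\Hom_G(V_{23},U\bt V),\qquad r_U=(u\otimes1)U_{21}(u\otimes1)\in\Hom_G(V_{13},V\bt U).
$$
They are natural in $U$, and their legs on $H$ lie in $M$ and $M'$, respectively. We have
\begin{equation}\label{elr}
\ell_{U\bt U'}=(\ell_{U'})_{23}(\ell_U)_{13},\quad r_{U\bt U'}=(r_U)_{12}(r_{U'})_{13},\quad(\ell_U)_{12}(r_{U'})_{23}=(r_{U'})_{23}(\ell_U)_{12}.
\end{equation}
The two trivializations of $V\bt V$ are related by the following weak form of an identity from~\cite{BS}.

\begin{lemma}\label{lkac}
There is a unitary $v\in B(H)$ such that $W\ell_V^*r_V=(v\otimes1)\Sigma$. In particular, $\ell_V[H\otimes\hat A]=r_V[\hat A\otimes H]$.
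\end{lemma}

\begin{proof}
Both $W$ and $\ell_V^*r_V\Sigma$ are endomorphisms of $V_{23}$, so the second leg of $W\ell_V^*r_V\Sigma=WVr_V\Sigma$ lies in $\hat M$. This operator also commutes with $1\otimes M$, by \eqref{ecop} and since $r_V$ commutes with $M\otimes1$. As $\hat M\cap M'=\C1$, it has the form $v\otimes1$. The second claim follows from $W\in\M(\K\otimes\hat A)$.
\end{proof}

Let $\RR$ be the category of right Hilbert $\hat A$-modules, self-dual ones in the W$^*$-setting. We realize it concretely by passing from $X$ to $H_X=X\otimes_{\hat A}H$. Thus an object is a representation $U_X$ on $H_X$ together with a closed subspace $X\subset\Hom_G(V,U_X)$ such that
$$
X\hat A\subset X,\qquad X^*X\subset\hat A,\qquad[XH]=H_X.
$$
We have $\RR_c(X,Y)=[YX^*]$, and $\RR(X,Y)$ consists of the intertwiners $S$ with $SX\subset Y$ and $S^*Y\subset X$. In the W$^*$-setting $\RR$ is simply the full subcategory of $\Rep G$ formed by the subrepresentations of multiples of $V$.

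Write $\Lambda$ for the object $(V,\hat A)$ and $\Lambda'$ for the isomorphic object $(L,u\hat A)$. Then $X=\RR_c(\Lambda,X)$. Multiples of $X$ by a Hilbert space $H_0$ are denoted by $H_0\otimes X$ and $X\otimes H_0$, and we abbreviate $\ell_{U_X},r_{U_X}$ to $\ell_X,r_X$. The formula $\pi_X(a)x=xuau$ defines a normal representation of $\hat M$ on $H_X$ with $U_X=(\pi_X\otimes\iota)(L)$. By \eqref{ecop},
\begin{equation}\label{elrcop}
\ell_X^*(1\otimes a)\ell_X=(\pi_X\otimes\iota)\hat\Delta(a),\qquad r_X^*(a\otimes1)r_X=(\iota\otimes\pi_X)\hat\Delta(a)\qquad(a\in\hat M).
\end{equation}

\begin{proposition}
Let $E=\ell_V[H\otimes\hat A]$. The spaces $X\bt Y=[(X\otimes Y)E]\subset\Hom_G(V,U_X\bt U_Y)$ and the usual tensor product of operators define a strictly associative tensor product on $\RR$. The operators $\ell_X\colon H_X\otimes\Lambda\to X\bt\Lambda$ and $r_X\colon\Lambda\otimes H_X\to\Lambda\bt X$ are unitary morphisms in $\RR$.
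\end{proposition}

\begin{proof}
Lemma~\ref{lkac} and naturality of $\ell$ and $r$ give
$$
X\bt Y=[(1\otimes Y)\ell_X(H_X\otimes\hat A)]=[(X\otimes1)r_Y(\hat A\otimes H_Y)].
$$
By \eqref{elrcop} and nondegeneracy of $\hat\Delta$, this is an object of $\RR$, and $X\bt\Lambda=\ell_X[H_X\otimes\hat A]$, $\Lambda\bt X=r_X[\hat A\otimes H_X]$. Using this and \eqref{elr}, we find that both $(X\bt Y)\bt Z$ and $X\bt(Y\bt Z)$ equal
$$
[(1\otimes1\otimes Z)(\ell_Y)_{23}(\ell_X)_{13}(H_X\otimes H_Y\otimes\hat A)].
$$
The definition of $X\bt Y$ shows that tensor products of morphisms are morphisms. Since $[XX^*X]=X$, the tensor product is nondegenerate in each variable.
\end{proof}

\section{Yetter--Drinfeld algebras and extensions of the regular category}

This section contains the duality theorem and its proof.

\subsection{Extensions}\label{sext}

An \emph{extension} of $\RR$ is a category $\CC$ with the same objects as $\RR$, together with a functor $\E\colon\RR\to\CC$ that is the identity on objects. We usually suppress $\E$.

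A \emph{module extension} has in addition functors $T\mapsto T\bt\iota_Z$ on $\CC$, for $Z\in\RR$, which extend those on $\RR$ and satisfy $(T\bt\iota_Z)\bt\iota_{Z'}=T\bt\iota_{Z\bt Z'}$. We also require the interchange law
\begin{equation}\label{eint}
(T\bt\iota)(\iota\bt T')=(\iota\bt T')(T\bt\iota)
\end{equation}
for $T$ in $\CC$ and $T'$ in $\RR$. A \emph{bimodule extension} has moreover functors $T\mapsto\iota_Z\bt T$ which satisfy the mirror images of these conditions and commute with the functors $-\bt\iota_{Z'}$. A \emph{tensor extension} is a bimodule extension in which \eqref{eint} holds for all $T$ and $T'$ in $\CC$. A morphism of extensions is a functor $\F$ with $\F\E=\E'$ that commutes with the given operations.

Extensions are the strict models of generating functors. Indeed, a unitary module, bimodule or tensor functor $\E\colon\RR\to\D$ defines an extension of the same type by $\CC(X,Y)=\D(\E X,\E Y)$. If $\D$ consists of the subobjects of the objects $\E X$, it is recovered as the idempotent completion of $\CC$. Morphisms of extensions then correspond to the equivalence classes of functors used in \cite[Section~2.1]{NY}, where this reduction is explained in detail.

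Since $\RR$ need not have a unit, the axiom $T\bt\iota_\un=T$ requires a substitute. We call a module extension \emph{effective} if the following two conditions hold.
\begin{itemize}
\item[(E1)] If $T\bt\iota_Z=0$ for all $Z$, then $T=0$.
\item[(E2)] Each space $\CC_c(X,Y)$ is the closed span of the morphisms $S(T\bt\iota_Z)S'\colon X\to Y$, where $Z$ is any object, $T$ is in $\CC_c$, and $S,S'$ are in $\RR_c$.
\end{itemize}
A bimodule or tensor extension is effective if it satisfies these conditions and their mirror images. By \eqref{eint} it is enough to take $Z=\Lambda$ in (E1).

\begin{theorem}\label{tmain}
Let $G$ be a locally compact quantum group, which is arbitrary in the W$^*$-setting and regular in the C$^*$-setting. Then there is a construction $B\mapsto\CC_B$ which gives equivalences between the categories of
\begin{enumerate}
\item[(i)] $G$-algebras and effective module extensions of $\RR$;
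\item[(ii)] Yetter--Drinfeld algebras and effective bimodule extensions of $\RR$;
\item[(iii)] braided-commutative Yetter--Drinfeld algebras and effective tensor extensions of $\RR$.
\end{enumerate}
A morphism $f$ from $B$ to $B'$ is injective if and only if the corresponding functor is faithful. We have $f(B)=B'$ if and only if this functor maps $(\CC_B)_c$ onto $(\CC_{B'})_c$.
\end{theorem}

We will see that in the W$^*$-setting (E2) follows from (E1), and that for compact $G$ both follow from the unit axiom.

Let us first draw some consequences from the definitions. For an extension $\CC$ put $N=\CC_c(\Lambda,\Lambda)$. Nondegeneracy of $\E$ gives
\begin{equation}\label{egen}
\CC_c(X,Y)=[YNX^*].
\end{equation}
The morphisms $\xi\otimes1\colon\Lambda\to H_0\otimes\Lambda$ of $\RR$ identify $\CC(H_0\otimes\Lambda,H_1\otimes\Lambda)$ with $\LL(H_0\otimes N,H_1\otimes N)$. Under this identification all the functors considered above act slice by slice. For $T\in\CC(X,Y)$ and $n\in\M(N)$ define
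\begin{gather*}
\Phi(T)=\ell_Y^*(T\bt\iota_\Lambda)\ell_X\in\LL(H_X\otimes N,H_Y\otimes N),\\
\delta_Z(n)=r_Z^*(n\bt\iota_Z)r_Z\in\M(N\otimes\K(H_Z)),\qquad\gamma_Z(n)=\ell_Z^*(\iota_Z\bt n)\ell_Z\in\M(\K(H_Z)\otimes N).
\end{gather*}
Here $\gamma_Z$ is defined only for bimodule extensions. The map $\Phi$ respects composition and adjoints, and $\Phi(S)=S\otimes1$ for $S$ in $\RR$. On $N$ the maps $\Phi,\delta_Z,\gamma_Z$ are morphisms of algebras, and the last two are natural in $Z$. Put $\delta=\delta_{\Lambda'}$ and $\gamma=\gamma_{\Lambda'}$. They differ from $\delta_\Lambda$ and $\gamma_\Lambda$ by conjugation with $u$.

\begin{lemma}\label{lform}
In a module extension we have
\begin{equation}\label{ephi}
\Phi(T\bt\iota_Z)=\Phi(T)_{13},\qquad(\iota\otimes\Phi)\Phi(n)=V_{12}\Phi(n)_{13}V_{12}^*,
\end{equation}
and $(\delta\otimes\iota)\delta(n)=L_{23}\delta(n)_{13}L_{23}^*$. In a bimodule extension we also have
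\begin{equation}\label{egamma}
\Phi(\iota_Z\bt T)=\big((\iota\otimes\gamma_Z)\Phi(T)\big)_{213},\qquad(\iota\otimes\gamma)\gamma(n)=\hat V_{12}\gamma(n)_{13}\hat V_{12}^*.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eint}, $T\bt\iota_Z\bt\iota_\Lambda=(\ell_Z)_{23}(T\bt\iota_\Lambda)_{13}(\ell_Z^*)_{23}$. Together with \eqref{elr} this gives the first identity in \eqref{ephi}. The second follows by applying $\Phi$ to $\Phi(n)=V(n\bt\iota_\Lambda)V^*$. Similarly, the first identity in \eqref{egamma} follows from \eqref{elr} and
$$
\iota_Z\bt T\bt\iota_\Lambda=(\ell_Y)_{23}(\iota_Z\bt\Phi(T))(\ell_X^*)_{23}.
$$

From \eqref{elr} we also get
$$
\gamma_{\Lambda'\bt\Lambda'}(n)=\big((\iota\otimes\gamma)\gamma(n)\big)_{213},\qquad\delta_{\Lambda'\bt\Lambda'}(n)=\big((\delta\otimes\iota)\delta(n)\big)_{132}.
$$
The operators
\begin{equation}\label{eLL}
\begin{aligned}
\hat V_{21}&=(1\otimes u)\ell_{\Lambda'}(1\otimes u)\colon H\otimes\Lambda'\to\Lambda'\bt\Lambda',\\
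W&=(u\otimes1)r_{\Lambda'}(u\otimes1)\colon\Lambda'\otimes H\to\Lambda'\bt\Lambda'
\end{aligned}
\end{equation}
are unitaries in $\RR$. By naturality, $\gamma_{\Lambda'\bt\Lambda'}(n)=\hat V_{21}\gamma(n)_{23}\hat V_{21}^*$ and $\delta_{\Lambda'\bt\Lambda'}(n)=W_{23}\delta(n)_{12}W_{23}^*$. This proves the two remaining identities.
\end{proof}

\begin{lemma}\label{lE2}
Condition {\rm(E2)} is equivalent to each of the equalities
$$
N=[E^*(N\bt\iota_\Lambda)E],\qquad N=[\hat A\,(\Sl\Phi(N))\,\hat A],\qquad N=[\hat A\,(\Sl\delta(N))\,\hat A],
$$
where $E=\Lambda\bt\Lambda$. Its mirror image is equivalent to $N=[E^*(\iota_\Lambda\bt N)E]$, and also to $N=[\hat A\,(\Sl\gamma(N))\,\hat A]$. In the W$^*$-setting {\rm(E1)} implies {\rm(E2)}, and the same holds for the mirror images.
\end{lemma}

\begin{proof}
By \eqref{egen} it suffices to consider (E2) for $X=Y=\Lambda$. Then $S'$ and $S^*$ may be taken of the form $(x\otimes z)e$ and $(y\otimes z')e'$, where $x,y,z,z'$ are compact morphisms of $\RR$ with source $\Lambda$, and $e,e'\in E$. By \eqref{eint},
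$$
S(T\bt\iota_Z)S'=e'^*\big((y^*Tx)\bt\iota_\Lambda\big)(1\otimes z'^*z)e.
$$
So the span in (E2) is $[E^*(N\bt\iota_\Lambda)E]$. The other two expressions for it come from $E=\ell_\Lambda[H\otimes\hat A]=r_\Lambda[\hat A\otimes H]$. The mirror statement is proved in the same way.

In the W$^*$-setting, naturality with respect to $\End_G(L)=\hat M'$ shows that $\delta(N)\subset N\otimes\hat M$. If (E1) holds, then by Lemma~\ref{lform} and \eqref{ecop} the map $\delta$ is a right action of $\hat G$ on $N$. The density condition for it is automatic, so $\Sl\delta(N)=N$. The same reasoning applies to $\gamma$.
\end{proof}

\subsection{From algebras to extensions}\label{salg}

Regularity is not used in this subsection. For a $G$-algebra $B$ put
$$
(\CC_B)_c(X,Y)=[(Y\otimes1)\alpha(B)(X^*\otimes1)]\subset\LL(H_X\otimes B,H_Y\otimes B).
$$
Then $N=G\ltimes B$, so these spaces are closed under composition and adjoints. The algebra $(\CC_B)_c(X,X)$ acts nondegenerately on $H_X\otimes B$, so all morphisms of $\CC_B$ are again module maps. With $\E(S)=S\otimes1$ we get an extension of $\RR$. Every $T\in\CC_B(X,Y)$ is equivariant:
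\begin{equation}\label{eequiv}
(\iota\otimes\alpha)(T)=(U_Y)_{12}T_{13}(U_X^*)_{12}.
\end{equation}
Indeed, this holds for the operators $S\otimes1$, and for the operators $\alpha(b)$ by \eqref{ecop}.

If $B$ is a Yetter--Drinfeld algebra, put $\beta_Z=(\pi_Z\otimes\iota)\beta$. For any $T\in\LL(H_0\otimes B,H_1\otimes B)$ define
\begin{equation}\label{etensor}
T\bt\iota_Z=T_{13},\qquad\iota_Z\bt T=\big((\iota\otimes\beta_Z)(T)\big)_{213}.
\end{equation}
The first formula makes sense for every $G$-algebra.

\begin{proposition}\label{palg}
For a $G$-algebra $B$, the category $\CC_B$ is an effective module extension, and $\Phi(T)=(\iota\otimes\alpha)(T)$. For a Yetter--Drinfeld algebra it is an effective bimodule extension. The latter is a tensor extension if and only if $B$ is braided-commutative.
\end{proposition}

\begin{proof}
The maps $\beta_Z$ are natural in $Z$. Since $\pi_{Z\bt Z'}=(\pi_Z\otimes\pi_{Z'})\hat\Delta^{\mathrm{op}}$, we have
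\begin{equation}\label{ebeta}
\beta_{Z\bt Z'}(b)=\big((\iota\otimes\beta_Z)\beta_{Z'}(b)\big)_{213}.
\end{equation}
Therefore the operations \eqref{etensor} satisfy the algebraic identities required of a bimodule extension. We have to check that they are functors on $\CC_B$.

Let $F$ be one of them. The first leg of $r_Z$ lies in $M'$, and $\pi_Z$ can be applied to the first leg of \eqref{eYD}. This gives
\begin{equation}\label{ecoeff}
\alpha(b)\bt\iota_Z=(r_Z)_{12}\,\alpha(b)_{13}\,(r_Z^*)_{12},\qquad\iota_Z\bt\alpha(b)=(\ell_Z)_{12}\,(\iota\otimes\alpha)\beta_Z(b)\,(\ell_Z^*)_{12}.
\end{equation}
The middle factors on the right are endomorphisms of $\Lambda\otimes H_Z$ and $H_Z\otimes\Lambda$ in $\CC_B$. Hence $F\alpha$ is a morphism from $B$ to $(\CC_B)_c(F\Lambda,F\Lambda)$. It follows that $F$ maps compact morphisms into $\CC_B$, and that
\begin{equation}\label{enondeg}
(\CC_B)_c(FX,FX)=[F(\RR_c(\Lambda,X))\,(\CC_B)_c(FX,F\Lambda)]=[F((\CC_B)_c(\Lambda,X))\,(\CC_B)_c(FX,F\Lambda)].
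\end{equation}
As $(\CC_B)_c(X,X)$ acts nondegenerately on $(\CC_B)_c(\Lambda,X)$, the map $F$ is nondegenerate. Consequently it also maps multipliers to multipliers.

The formula for $\Phi$ is a restatement of \eqref{eequiv}. It gives $\Sl\Phi(N)=\alpha(B)$, so (E2) holds by Lemma~\ref{lE2}. By \eqref{ecoeff},
$$
[E^*(\iota_\Lambda\bt N)E]=[E^*(\iota_\Lambda\bt\alpha(B))E]=[\hat A\,\alpha(\Sl\beta(B))\,\hat A]=N,
$$
which is the mirror image of (E2). Condition (E1) is obvious, and its mirror image follows from injectivity of $\beta$.

Compact morphisms are generated by $\RR$ and $\alpha(B)$, so \eqref{eint} holds in $\CC_B$ if and only if it holds for $T=\alpha(a)$ and $T'=\alpha(b)$ with $a,b\in B$. This means that $\alpha(a)_{13}$ commutes with $((\iota\otimes\beta_\Lambda)\alpha(b))_{213}$. Slicing the second leg and using $\Sl\alpha(B)=B$, we see that this is equivalent to $\alpha(B)$ commuting with $\beta_\Lambda(B)=(u\otimes1)\beta(B)(u\otimes1)$.
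\end{proof}

\subsection{From extensions to algebras}

We now assume \eqref{ereg} and show that there are no other effective extensions.

\begin{proposition}\label{prec}
Let $\CC$ be an effective module extension. Then $B=\Sl\Phi(N)\subset\M(N)$ is a $G$-algebra with the action $\alpha=\Phi|_B$, and $\Phi$ is an isomorphism of $\CC$ onto $\CC_B$. If $\CC$ is an effective bimodule extension, then $\beta=\gamma|_B$ makes $B$ a Yetter--Drinfeld algebra, and $\Phi$ is an isomorphism of bimodule extensions.
\end{proposition}

\begin{proof}
The space $B$ is self-adjoint. By \eqref{ephi} we may apply Lemma~\ref{lslice} to $\theta=\Phi$ and $\mathcal Z=\Phi(N)$, which gives
\begin{equation}\label{epod}
[\alpha(B)(A\otimes1)]=[A\otimes B].
\end{equation}
By Lemma~\ref{lE2} we have $N=[\hat AB\hat A]$. Since $[\hat A\K]=[A\K]=\K$, it follows that
$$
[\Phi(N)(\K\otimes1)]=[(\hat A\otimes1)\alpha(B)(A\K\otimes1)]=[\K\otimes B].
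$$
The right hand side is self-adjoint, so $[\Phi(N)(\K\otimes1)]=[(\K\otimes1)\Phi(N)]$. This space is therefore closed under multiplication, and hence $B$ is an algebra. As $\Phi$ is nondegenerate on $N$, the same equality gives $[BN]=N$. So we may regard $\LL(H_0\otimes B,H_1\otimes B)$ as a subspace of $\LL(H_0\otimes N,H_1\otimes N)$.

By \eqref{epod}, $\alpha$ is a morphism $B\to\M(A\otimes B)$ satisfying the density condition. It is injective by (E1), and it is coassociative by \eqref{ephi} and \eqref{ecop}. By \eqref{egen},
$$
\Phi(\CC_c(X,Y))=\Phi([YBX^*])=[(Y\otimes1)\alpha(B)(X^*\otimes1)]=(\CC_B)_c(X,Y).
$$
Since $\Phi$ is faithful by (E1), it is an isomorphism on compact morphisms, and hence on multipliers. It respects the module structures by \eqref{ephi}.

Now let $\CC$ be an effective bimodule extension. Then $N=[E^*(\iota_\Lambda\bt N)E]$ and $[EH]=H\otimes H$. By the first identity in \eqref{egamma},
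$$
B=\Sl\Phi(N)=\Sl\Phi(\iota_\Lambda\bt N)=\Sl\gamma_\Lambda(B)=\Sl\gamma(B).
$$
By the second identity we may apply the dual form of Lemma~\ref{lslice} to $\theta=\gamma$ and $\mathcal Z=\gamma(B)$. We obtain $[\gamma(B)(\hat A\otimes1)]=\hat A\otimes B$. As before, it follows that $\beta=\gamma|_B$ is an action of $\hat G$.

The families $\gamma_Z|_B$ and $\beta_Z$ are natural in $Z$ and agree for $Z=\Lambda'$, so they coincide. Thus \eqref{egamma} says that
$$
\Phi(\iota_Z\bt T)=\big((\iota\otimes\beta_Z)\Phi(T)\big)_{213}.
$$
Take $Z=\Lambda'$ and $T=b\in B$. Since $\iota_{\Lambda'}\bt b=L^*\beta(b)L$, the left hand side is $L_{12}^*(\iota\otimes\alpha)\beta(b)L_{12}$. This proves \eqref{eYD}. For general $Z$ and $T$ the same formula shows that $\Phi$ respects the left module structures.
\end{proof}

By Proposition~\ref{palg}, if $\CC$ is a tensor extension, then $B$ is braided-commutative.

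\subsection{Functoriality}

Let $f\colon B\to\M(B')$ be a morphism of $G$-algebras, and put $f_\#(T)=(\iota\otimes f)(T)$. Since $f_\#\alpha=\alpha'f$, the argument around \eqref{enondeg} shows that $f_\#$ is a functor $\CC_B\to\CC_{B'}$. It is clearly a morphism of module extensions, it depends functorially on $f$, and it determines $f$.

Conversely, let $\F\colon\CC_B\to\CC_{B'}$ be a morphism of module extensions. It commutes with $\Phi$, so
\begin{equation}\label{eF}
(\iota\otimes\F\alpha)(T)=(\iota\otimes\alpha')(\F(T))
\end{equation}
for all $T$. Take $T\in N=G\ltimes B$ and slice. As $\Sl N=B$, we get $\F\alpha(B)\subset\alpha'(\M(B'))$. So $\F\alpha=\alpha'f$ for a $*$-homomorphism $f\colon B\to\M(B')$, and $f$ maps each slice of $T$ to the corresponding slice of $\F(T)$. In the W$^*$-setting $f$ is normal and unital. In the C$^*$-setting, nondegeneracy of $\F$ gives $[\F(N)(\K\otimes B')]=\K\otimes B'$, and slicing gives $[f(B)B']=B'$. Thus $f$ is a morphism, and $\F(T)=(\iota\otimes f)(T)$ by \eqref{eF}. For $T=\alpha(b)$ this says that $f$ is $G$-equivariant.

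If $B$ and $B'$ are Yetter--Drinfeld algebras, then by \eqref{etensor} and $\Sl N=B$ the functor $f_\#$ respects the left module structures if and only if $f$ is $\hat G$-equivariant. So the three functors in Theorem~\ref{tmain} are fully faithful, even without regularity. By Proposition~\ref{prec} they are equivalences.

If $f$ is injective, so is $\iota\otimes f$, and the converse follows from $f_\#\alpha=\alpha'f$. Finally, $f_\#$ maps $(\CC_B)_c(X,Y)$ onto $[(Y\otimes1)\alpha'(f(B))(X^*\otimes1)]$, and $\Sl f_\#(N)=f(B)$. This gives the last assertion and completes the proof of Theorem~\ref{tmain}.

\subsection{The compact case}

Let us explain why Theorem~\ref{tmain} contains the earlier dualities. We work in the C$^*$-setting. For any $G$ the algebra $B=\Sl N$ is unital if and only if $\hat A\otimes1\subset N$, that is, if and only if $\E$ preserves compact morphisms.

Assume that $G$ is compact. Then $G$ is regular, $\RR=\Rep G$ has a unit object $\un$, and $\RR_c$ consists of the compact intertwiners. Effectiveness of a module extension is now equivalent to the unit axiom. Indeed, $(T\bt\iota_\un-T)\bt\iota_Z=0$, so (E1) implies the unit axiom. Conversely, the unit axiom gives (E1) and shows that the span in (E2) contains $\CC_c$. For the opposite inclusion we may assume by approximation that $Z$ is finite dimensional. Let $(R,\bar R)$ solve the conjugate equations for $Z$. For $T\in\CC_c(X,Y)$ and $k\in\End_\CC(Y\bt Z)$ we have
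$$
k(T\bt\iota_Z)=(\iota\bt R^*)\Big(\big((k\bt\iota_{\bar Z})(\iota_Y\bt\bar R)T\big)\bt\iota_Z\Big).
$$
If $1-k$ runs through an approximate unit of $\CC_c(Y\bt Z,Y\bt Z)$, the right hand side tends to zero. So $T\bt\iota_Z$ is compact. The mirror conditions are treated in the same way.

When $\E$ preserves compact morphisms, $\CC_c(X,Y)$ is the closure of the union of the spaces $\CC(X_0,Y_0)$ over the finite dimensional subrepresentations $X_0\subset X$ and $Y_0\subset Y$. Such extensions are therefore the same thing as extensions of the category of finite dimensional representations.

The category $\CC_B$ contains every map $T$ satisfying \eqref{eequiv}. Indeed, $T_{13}=\ell_Y(\iota\otimes\alpha)(T)\ell_X^*$ lies in $\CC_B(X\bt\Lambda,Y\bt\Lambda)$, and $\un$ is a subobject of $\Lambda$. So for unital $B$ and finite dimensional representations we get the category of \cite[Section~2.2]{NY}. In the notation of that paper, $\beta_U(b)=\sum_{i,j}m_{ij}\otimes(u_{ij}\rhd b)$. The law \eqref{eint} for morphisms with source $\un$ reads $ba=(b_{(1)}\rhd a)b_{(2)}$, and by Frobenius reciprocity it implies \eqref{eint} in general. Hence our notion of braided commutativity agrees with the algebraic one. For compact $G$ and unital algebras, parts (i), (ii) and (iii) of Theorem~\ref{tmain} thus become the theorems of \cite{DY,Ne}, of \cite{HY}, and \cite[Theorem~2.1]{NY}, respectively.

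\section{Extensions of the full representation category}

In this section we work in the W$^*$-setting and replace $\RR$ by $\Rep G$. By Fell absorption, $U\bt Z$ and $Z\bt U$ lie in $\RR$ whenever $Z$ does.

Module, bimodule and tensor extensions of $\Rep G$ are defined as in Section~\ref{sext}, with the unit axioms added. A module extension $\CC$ \emph{satisfies descent} if every family
$$
T_Z\in\CC(U\bt Z,U'\bt Z)\qquad(Z\in\RR)
$$
which is natural in $Z$ and satisfies $T_{Z\bt Z'}=T_Z\bt\iota_{Z'}$ has the form $T_Z=T\bt\iota_Z$ for a unique $T\in\CC(U,U')$. For bimodule and tensor extensions we require in addition that $\iota_\Lambda\bt T=0$ implies $T=0$.

\begin{theorem}\label{tfull}
Let $G$ be any locally compact quantum group. The categories of $G$-von Neumann algebras, of Yetter--Drinfeld von Neumann algebras, and of braided-commutative ones are equivalent, respectively, to the categories of module, bimodule and tensor extensions of $\Rep G$ satisfying descent. Every tensor extension of $\Rep G$ satisfies descent if and only if $G$ is compact.
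\end{theorem}

\begin{proof}
For a $G$-algebra $B$ let $\tilde\CC_B(U,U')$ be the space of all $T\in B(H_U,H_{U'})\otimes B$ that are equivariant in the sense of \eqref{eequiv}. With $T\bt\iota=T_{13}$ this is a module extension of $\Rep G$. Its restriction to $\RR$ contains $\CC_B$ and satisfies (E1), hence (E2). For this restriction $\Phi=\iota\otimes\alpha$, so the slices of $\Phi$ lie in $\alpha(B)$. By Lemma~\ref{lE2} and \eqref{egen}, the restriction equals $\CC_B$.

Let us check descent. Given a family $(T_Z)$, naturality shows that the leg of $T_\Lambda$ on $H$ commutes with $\hat M$. It also gives
$$
(T_\Lambda)_{124}=T_{\Lambda\bt\Lambda}=(r_\Lambda)_{23}(T_\Lambda)_{124}(r_\Lambda^*)_{23},
$$
so this leg commutes with $M'$. Hence $T_\Lambda=T_{13}$ for a unique $T$. This $T$ is equivariant, and $T_Z=T_{13}$ for all $Z$ by naturality.

Now let $B$ be a Yetter--Drinfeld algebra. We need maps $\beta_U$ for all $U\in\Rep G$. They form the universal lift of $\beta$ from~\cite{DK}, and can be obtained as follows. Let $z\in\hat M\otimes B$ be a slice of $\beta_{\Lambda'\bt U}(b)$ over $H_U$. Compute $\beta_{\Lambda'\bt\Lambda'\bt U}(b)$ first by \eqref{ebeta}, and then by naturality with respect to the unitary $\hat V_{21}\otimes1$ from \eqref{eLL}. This gives $(\iota\otimes\beta)(z)=(\hat\Delta\otimes\iota)(z)$, so $z\in\beta(B)$ by \eqref{eimage}. Hence there is a unique morphism $\beta_U\colon B\to B(H_U)\otimes B$ such that $\beta_{\Lambda'\bt U}(b)=((\iota\otimes\beta)\beta_U(b))_{213}$. Define $\iota_U\bt T$ by \eqref{etensor}. By naturality,
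\begin{equation}\label{elift}
\iota_Z\bt(\iota_U\bt T)=\iota_{Z\bt U}\bt T\qquad(Z\in\RR).
\end{equation}

By \eqref{eYD}, equivariance of $T$ implies that of $\iota_Z\bt T$ for $Z\in\RR$. For $Z=\Lambda$ the converse holds as well, since $\beta$ is injective. So \eqref{elift} shows that $\iota_U\bt-$ preserves equivariance. The identities of a bimodule extension, and \eqref{eint} in the braided-commutative case, can be checked after applying the injective map $T\mapsto\iota_\Lambda\bt T\bt\iota_\Lambda$. They then become identities in $\CC_B$. Thus $\tilde\CC_B$ is an extension of the required type.

A morphism of algebras $f$ defines a morphism of extensions $\iota\otimes f$, by \eqref{elift}. A morphism between extensions satisfying descent is determined by its restriction to $\RR$. So $B\mapsto\tilde\CC_B$ is fully faithful by Theorem~\ref{tmain}.

Let $\CC$ satisfy descent. Its restriction to $\RR$ is effective, so Theorem~\ref{tmain} gives an isomorphism $\Phi$ of this restriction onto some $\CC_B$. By descent in $\CC$ and $\tilde\CC_B$, the rule
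$$
\tilde\Phi(T)\bt\iota_Z=\Phi(T\bt\iota_Z)\qquad(Z\in\RR)
$$
defines an isomorphism of extensions $\tilde\Phi\colon\CC\to\tilde\CC_B$. Replacing $Z$ by $U\bt Z$ shows that $\tilde\Phi$ commutes with $-\bt\iota_U$. In the bimodule case it commutes with $\iota_U\bt-$, because
$$
\iota_\Lambda\bt\tilde\Phi(\iota_U\bt T)\bt\iota_\Lambda=\Phi(\iota_{\Lambda\bt U}\bt T\bt\iota_\Lambda)=\iota_{\Lambda\bt U}\bt\tilde\Phi(T)\bt\iota_\Lambda.
$$
This proves the three equivalences.

If $G$ is compact, then $\un\in\RR$, and descent holds with $T=T_\un$. Suppose $G$ is not compact, so that $\Hom_G(\un,V)=0$. Let $p_U$ be the projection onto the largest subrepresentation of $U$ lying in $\RR$, and put
$$
\CC(U,U')=\Hom_G(U,U')+p_{U'}B(H_U,H_{U'})p_U.
$$
The projections $p_U$ are natural in $U$, and both $p_U\otimes1$ and $1\otimes p_{U'}$ are dominated by $p_{U\bt U'}$. So $\CC$ is a tensor extension under the usual tensor product of operators. For $0\ne\xi\in H$, the operators $T_Z=\xi\otimes1\in\CC(Z,V\bt Z)$ form a family as in the definition of descent. But $\CC(\un,V)=0$, so descent fails.
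\end{proof}

\section{Nonregular quantum groups}

We return to the C$^*$-setting and show that the regularity assumption in Theorem~\ref{tmain} cannot be removed.

\begin{theorem}\label{tnonreg}
If $G$ is not regular, there is an effective bimodule extension of $\RR$ which is not isomorphic, even as a module extension, to $\CC_B$ for any $G$-C$^*$-algebra $B$. Hence each of the functors in parts {\rm(i)} and {\rm(ii)} of Theorem~\ref{tmain} is an equivalence if and only if $G$ is regular. For the quantum $ax+b$ group of Section~\ref{saxb} there is an effective tensor extension with the same property, so part {\rm(iii)} fails as well.
\end{theorem}

We do not know whether part (iii) fails for every nonregular $G$.

\subsection{Extensions generated by slices}

Both examples are constructed inside von Neumann algebras. Let $(Q,\alpha,\beta)$ be a Yetter--Drinfeld von Neumann algebra. Call $x\in Q$ a \emph{double slice} of $y\in Q$ if it is a slice of $\alpha(y')$ for some slice $y'$ of $\beta(y)$. Call $x$ \emph{tight} if
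$$
\inf_p\|((1-p)\otimes1)\alpha(x)(\xi\otimes1)\|=0\qquad\text{for all }\xi\in H,
$$
where $p$ runs through the finite rank projections on $H$. The tight elements form a norm closed subspace of $Q$.

\begin{lemma}\label{lsmooth}
There is an effective bimodule extension $\CC$ of $\RR$, which is a tensor extension if $Q$ is braided-commutative, with the following property. If $\CC\cong\CC_B$ as module extensions for some $G$-C$^*$-algebra $B$, then all double slices in $Q$ are tight.
\end{lemma}

\begin{proof}
We compute in the W$^*$-category $\CC_Q$, in which $P=\End(\Lambda)$ is the von Neumann algebraic crossed product. However, $\hat A=C_0(\hat G)$, and all spans are norm closed. Let $E_3$ be the Hilbert $\hat A$-module $\Lambda\bt\Lambda\bt\Lambda$, and put
$$
N_0=[E_3^*(\iota_\Lambda\bt P\bt\iota_\Lambda)E_3]\subset P.
$$
This space is self-adjoint and contains $\hat A$. Write $X=\Lambda\bt\Lambda$.

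Since $E_3=\ell_X[H_X\otimes\hat A]$, we have $N_0=[\hat AR\hat A]$ with $R=\Sl\Phi(\iota_\Lambda\bt P)$. As $\Phi=\iota\otimes\alpha$, the space $R$ lies in $\alpha(Q)$. By \eqref{ecoeff}, $\delta_Z(c)=c\otimes1$ for $c\in R$, and $R$ contains $\alpha(x)$ for every double slice $x$.

Since $E_3=r_X[\hat A\otimes H_X]$, we also have $N_0=[\hat AR'\hat A]$, where $R'$ is spanned by the slices of the morphisms $t=r_X^*(\iota_\Lambda\bt T)r_X$ with $T\in P\bt\iota_\Lambda$. We have $\iota_{Z\bt\Lambda}\bt T=(\ell_Z)_{12}(1\otimes(\iota_\Lambda\bt T))(\ell_Z^*)_{12}$, and $(\ell_Z)_{12}$ commutes with $(r_X)_{23}$. So $\iota_Z\bt t=(\ell_Z)_{12}(1\otimes t)(\ell_Z^*)_{12}$, and hence $\gamma_Z(c)=1\otimes c$ for $c\in R'$.

By \eqref{elrcop} and the cancellation properties of $\hat\Delta$, these two descriptions of $N_0$ give
$$
[\delta_Z(N_0)(1\otimes H_Z)]=[N_0\otimes H_Z],\qquad[\gamma_Z(N_0)(H_Z\otimes1)]=[H_Z\otimes N_0].
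$$
The equalities pass to products of copies of $N_0$, and so to the C$^*$-algebra $N$ generated by $N_0$. Thus $\delta_Z$ and $\gamma_Z$ are morphisms from $N$ to $N\otimes\K(H_Z)$ and $\K(H_Z)\otimes N$, and $\Sl\delta(N)=\Sl\gamma(N)=N$.

Define $\CC_c$ inside $\CC_Q$ by \eqref{egen}. Since $\hat A\subset N=[\hat AN]$, we get an extension of $\RR$ whose multipliers also lie in $\CC_Q$. The argument around \eqref{enondeg} shows that the operations of $\CC_Q$ restrict to functors on $\CC$. This extension is effective by Lemma~\ref{lE2}, and it inherits \eqref{eint} if $Q$ is braided-commutative.

In an extension $\CC_B$, every $b\in\Sl\Phi(N)$ satisfies $\Phi(b)(\xi\otimes1)\in[H\otimes\M(N)]$, by the density condition for the action. This property is invariant under isomorphisms of module extensions. In our extension $\Sl\Phi(N)\supset\Sl\Phi(N_0)=R$ by \eqref{ephi}. So if $\CC\cong\CC_B$, the property holds for $b=\alpha(x)$, where $x$ is any double slice. Since $\Phi(b)=(\iota\otimes\alpha)\alpha(x)$ and $\iota\otimes\alpha$ is isometric, $x$ is then tight.
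\end{proof}

\subsection{A linking algebra}

We prove the first assertion of Theorem~\ref{tnonreg}. The idea of testing continuity on a linking algebra goes back to~\cite{BSV}.

Put $L'=(1\otimes u)L(1\otimes u)$ and $\Omega=LL'$. The second legs of $L$ and $L'$ commute, so $(\hat\Delta\otimes\iota)(\Omega)=\Omega_{23}\Omega_{13}$. By \eqref{ecop} we have $W_{23}^*L_{13}W_{23}=L_{12}L_{13}$ and $V_{32}L_{13}V_{32}^*=L_{13}L_{12}$. Conjugating the second identity by $u$ in the third leg gives $W_{23}L'_{13}W_{23}^*=L'_{13}L_{12}$. Therefore
$$
W_{23}^*\Omega_{13}L_{12}=L_{12}\Omega_{13}W_{23}^*.
$$
It follows that $Q=B(H\oplus\C)$ is a Yetter--Drinfeld von Neumann algebra with
$$
\alpha(x)=\Ad(W^*\oplus1)(1\otimes x),\qquad\beta(x)=\Ad(\Omega\oplus1)(1\otimes x).
$$
For $\zeta^*$ in the corner $H^*\subset Q$ we have $\alpha(\zeta^*)=(1\otimes\zeta^*)W$ and $\beta(\zeta^*)=(1\otimes\zeta^*)\Omega^*$. The slices of a unitary have no common kernel, so the double slices of elements of $H^*$ span a dense subspace of $H^*$.

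Suppose all double slices are tight. Then $(1\otimes\zeta^*)W(\xi\otimes1)$ is compact for all $\xi,\zeta\in H$. By Lemma~\ref{lkac} this operator equals $v(\zeta^*\otimes1)r_V^*V^*(\xi\otimes1)$. Since $r_V\in\M(\K\otimes u\hat Au)$ and $V\in\M(\K\otimes A)$, we get
$$
[u\hat AuA]=[(H^*\otimes u\hat Au)\,r_V^*V^*(H\otimes A)]\subset\K.
$$
As $u\hat Au=\hat J\hat A\hat J$, conjugation by $\hat J$ gives $[\hat AA]\subset\K$. A closed subspace of $\K$ that is $\sigma$-weakly dense in $B(H)$ equals $\K$, so $G$ is regular. Thus, for nonregular $G$, Lemma~\ref{lsmooth} provides the required extension.

\subsection{A quantum \texorpdfstring{$ax+b$}{ax+b} group}\label{saxb}

Let $\Gamma$ be the group of all invertible affine transformations of $\mathbb R$, and let $\Gamma_0$ and $\Gamma_1$ be the stabilizers of $0$ and $1$. Almost every $x\in\Gamma$ is uniquely a product $q_0(x)q_1(x)$ with $q_i(x)\in\Gamma_i$. Here $q_0(x)$ is multiplication by $g(x)=x(1)$. For an invertible nonsingular transformation $\tau$ of a measure space, let $T_\tau$ be the unitary $\xi\mapsto d_\tau^{1/2}\,\xi\circ\tau$, where $d_\tau$ is the Radon--Nikodym derivative.

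The bicrossed product construction~\cite{BSV,VV} gives a locally compact quantum group $G$ with $H=L^2(\Gamma)$ and $V=T_\kappa$, where
$$
\kappa(x,y)=(x',y'),\qquad y'=q_1(x)^{-1}y,\quad x'=xq_0(y').
$$
The algebra $M$ is generated by the bounded functions of $g$ and the left translations by $\Gamma_1$. From $x'q_1(y')=q_0(x)y$ and the formula for $y'$ we get
\begin{equation}\label{epent}
g(x')=g(x)g(y),\qquad q_1(y)=q_1(x')q_1(y'),\qquad\Gamma_1y=\Gamma_1y'.
\end{equation}
By Example~\ref{exM} and Lemma~\ref{lsmooth}, to finish the proof of Theorem~\ref{tnonreg} it suffices to find a double slice in $Q=M$ that is not tight.

Put $a=x^{-1}(0)$ and $b=x^{-1}(1)$, so that $g=(1-a)/(b-a)$. Knowing $a$ amounts to knowing $q_1(x)$, and knowing $b$ amounts to knowing $\Gamma_1x$. Both $(a,b)$ and $(g,b)$ are coordinates on a conull subset of $\Gamma$. Left translations by $\Gamma_1$ fix $b$ and act transitively on $\{g\ne1\}$, so $M=B(L^2(dg))\otimes1$.

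Let $s\in\Gamma_1$ be the reflection $t\mapsto2-t$. Define an involution $\phi$ of $\Gamma$, almost everywhere, by
$$
q_1(\phi(x))=q_1(x)s,\qquad\Gamma_1\phi(x)=\Gamma_1x.
$$
It sends $(a,b)$ to $(2-a,b)$, and hence $(g,b)$ to $(g/(2g-1),b)$. Therefore $w=T_\phi$ is a self-adjoint unitary in $M$. Consider the space
$$
\mathcal S=M\cap wL^\infty(\Gamma)=\{wf(g)\mid f\in L^\infty(\mathbb R)\}.
$$

The operators $\Delta(w)=V(w\otimes1)V^*$ and $\beta_\Lambda(w)=V(1\otimes w)V^*$ are induced by the transformations $\kappa^{-1}(\phi\times\mathrm{id})\kappa$ and $\kappa^{-1}(\mathrm{id}\times\phi)\kappa$. By \eqref{epent} and commutativity of $\Gamma_1$, the second component of each of these transformations is $(x,y)\mapsto\phi(y)$. So for $z\in\mathcal S$ the operators $(1\otimes w)\Delta(z)$ and $(1\otimes w)\beta_\Lambda(z)$ commute with $1\otimes L^\infty(\Gamma)$. Since $L^\infty(\Gamma)$ is maximal abelian, all slices of $\Delta(z)$ and $\beta(z)$ lie in $\mathcal S$. As $\Delta$ and $\beta$ are injective, $w$ has a nonzero double slice $z=wf(g)$. We claim that $z$ is not tight.

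Write $g_1=g(x)$ and $g_2=g(y)$, so that $\Delta(f(g))=f(g_1g_2)$ by \eqref{epent}. Choose $\xi\in H$ with $\xi'=f(g/2)\xi\ne0$, and choose unit vectors $\theta_n\in H$ supported on $\{|g-1/2|<1/n\}$. The map $t\mapsto f(tg)\xi$ is norm continuous at $t=1/2$. Hence
$$
\|\Delta(z)(\xi\otimes\theta_n)-\eta_n\|\to0,\qquad\text{where }\eta_n=\Delta(w)(\xi'\otimes\theta_n).
$$
The transformation inducing $\Delta(w)$ applies the map $t\mapsto t/(2t-1)$ to both $g_1g_2$ and $g_2$. So it replaces $g_1$ by
$$
\frac{g_1(2g_2-1)}{2g_1g_2-1},
$$
and for every $g_1\ne1$ this tends to $0$ as $g_2\to1/2$. Let $e_\varepsilon$ be the indicator function of $\{|g|<\varepsilon\}$. By dominated convergence, $((1-e_\varepsilon)\otimes1)\eta_n\to0$ for each $\varepsilon>0$. For a finite rank projection $p$ we have $\|pe_\varepsilon\|\to0$ as $\varepsilon\to0$, so $(p\otimes1)\eta_n\to0$. Since $\|\eta_n\|=\|\xi'\|$, we conclude that
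$$
\|((1-p)\otimes1)\Delta(z)(\xi\otimes1)\|\ge\|\xi'\|>0
$$
for all such $p$. This proves the claim and completes the proof of Theorem~\ref{tnonreg}.

\end{document}
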